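\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the topological threshold\\ for the regular graph game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{q}{Question}
\newcommand{\df}{\mathrm{def}}

\begin{document}
\maketitle

\begin{abstract}
Two players build a graph one edge at a time, keeping every degree at most $k$. Frieze and Pegden proved that either player can force planarity when $k=3$, and that either can force arbitrarily large clique minors when $k=4$. We give short proofs of both facts. For $k=3$ the strategy has a single rule, and its analysis involves no drawings. For $k=4$ the argument gives a clique minor of the optimal order $\sqrt n$ on $n$ vertices.
\end{abstract}

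\section{Introduction}
In a cubic graph, a triangle looks from the outside just like a vertex: three edges leave it. This familiar fact turns out to be enough to control the topology of a cubic graph, even when an adversary chooses half of its edges.

The \emph{$k$-regular graph game} starts from $n$ isolated vertices. Two players move alternately, and a move joins two nonadjacent vertices whose degrees are less than $k$. Play stops when no move is available. Frieze and Pegden \cite{FP} introduced the game and found that its topology changes sharply between $k=3$ and $k=4$. We reprove both halves of their result.

\begin{theorem}\label{t.3}
In the 3-regular graph game, either player, moving first or second, can force the final graph to be planar.
\end{theorem}
With one more edge allowed at each vertex, no fixed minor can be avoided:
\begin{theorem}\label{t.4}
In the 4-regular graph game on $n\geq 384\ell^2$ vertices, either player, moving first or second, can force the final graph to have a $K_\ell$ minor.
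\end{theorem}
\noindent In \cite{FP} this is stated for sufficiently large $n$. The quadratic bound is best possible up to the constant, since the graph has at most $2n$ edges.

\smallskip
The proof of Theorem~\ref{t.3} in \cite{FP} maintains plane drawings of four kinds of components, described by their bridges, through a strategy with seven cases. We keep its idea of allowing one exceptional component, but describe each component by a single number. One reply then works in every situation: close a triangle in the exceptional component. Planarity is checked only once, at the end. For Theorem~\ref{t.4} we keep the outline of \cite{FP}, which is to play a matching, merge components, cut up a spanning tree and join the pieces. One potential function handles the first two steps, and a standard greedy cut (see \cite{KN} and \cite[Section 2]{EKK}) replaces recursive balanced splitting.

Meza and Simon \cite{MS} studied Hamiltonicity in the same game, also using a potential summed over components, and Pegden and Wang \cite{PW} studied games in which planarity is imposed by the rules. We know of no proof of the theorems above other than that of \cite{FP}.

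\section{Proofs}
As in \cite{FP}, the \emph{deficit} of a vertex set $X$ in the $k$-regular graph game is $\df(X)=\sum_{v\in X}(k-\deg v)$. We identify components with their vertex sets, and write $e(X)$ for the number of edges inside $X$ and $e(X,Y)$ for the number between disjoint sets $X$ and $Y$.

We first take $k=3$ and prove Theorem~\ref{t.3}. The \emph{capacity} of $X$ is
\[
c(X)=3|X|-2e(X)=\df(X)+\#\{\text{edges leaving }X\}.
\]
Define \emph{clusters} recursively: a single vertex is a cluster, and a union of two or three disjoint clusters is a cluster if its capacity is at most 3. The \emph{weight} of a component is the least number of clusters into which it can be partitioned, and a component is \emph{heavy} if its weight is at least 3. A position is \emph{safe} if no component has weight more than 4 and at most one is heavy.

Adding an edge never increases a capacity, so a cluster remains a cluster for the rest of the game. Thus a move inside a component does not increase its weight, and a move joining two components at worst adds their weights. This gives:

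\begin{observ}\label{o.safe}
A move from a safe position gives a safe position if there is no heavy component, or if the move is inside the heavy component.\qed
\end{observ}

We need two more facts.

\begin{lemma}\label{l.planar}
Every safe position is planar.
\end{lemma}

\begin{lemma}\label{l.triangle}
Let $G$ be a safe position with a heavy component $B$. Let $G'$ be either $G$ itself, or $G+h$ for a legal move $h$ with at most one end in $B$. Then there is a move $f$, legal in $G'$, such that $G+f$ has no heavy component.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.3}]
The empty graph is safe, and we show that our player can leave a safe position after each of his moves.

Suppose he is to move from a safe position. If it has a heavy component he uses Lemma~\ref{l.triangle} with $G'=G$. If not, any move will do, by Observation~\ref{o.safe}.

Suppose instead that his opponent has just moved from a safe position $G$ to an unsafe one $G+h$. By Observation~\ref{o.safe}, $G$ has a heavy component and $h$ is not inside it. Lemma~\ref{l.triangle} gives a legal reply $f$ such that $G+f$ has no heavy component. The new position $(G+f)+h$ is then safe, by Observation~\ref{o.safe} again.

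In particular, the game cannot stop at an unsafe position, so the final graph is planar by Lemma~\ref{l.planar}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.planar}]
By Kuratowski's theorem \cite{K}, a nonplanar graph contains a subdivision of $K_5$ or $K_{3,3}$. Our degrees are too small for $K_5$, so suppose there is a subdivision of $K_{3,3}$. Any two or three vertices of $K_{3,3}$ send at least four edges to its other vertices. A set containing exactly two or three of the six branch vertices therefore has at least four edges leaving it, and is not a cluster. By induction on the definition of clusters, every cluster contains at most one branch vertex. Hence some component has weight at least 6, and the position is not safe.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.triangle}]
Working in $G$, partition $B$ into as few clusters as possible. There are three or four parts, and by minimality any union of two or three of them has capacity at least 4. Call two parts \emph{neighbors} if an edge joins them. For neighbors $X,Y$ we have
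\[
4\leq c(X\cup Y)=c(X)+c(Y)-2e(X,Y)\leq 3+3-2,
\]
so $c(X)=c(Y)=3$ and $e(X,Y)=1$. As $B$ is connected, it follows that a part with $d$ neighbors has deficit $3-d$. Also, no three parts are pairwise neighbors, since their union would have capacity $9-6=3$.

Choose a part $Y$ with at least two neighbors, taking the part that meets $h$ if it qualifies, and let $X,Z$ be two neighbors of $Y$. They are not neighbors of each other, so each has at most two neighbors, and hence has positive deficit in $G$. If $h$ meets one of them, then by the choice of $Y$ that one has just one neighbor, and has deficit 2 in $G$. So in $G'$ both $X$ and $Z$ have positive deficit and no edge joins them. Let $f$ be a legal move between them. In $G+f$ the set $X\cup Y\cup Z$ has capacity 3, so it is a cluster, and $B$ has weight at most 2.
\end{proof}

\bigskip
Now take $k=4$. Call a vertex set \emph{connected} if it induces a connected subgraph. Theorem~\ref{t.4} follows from explicit forms of the two lemmas in \cite{FP}, both proved below.

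\begin{lemma}\label{l.large}
If $t\geq2$ is an integer and $n\geq 12t$, either player can force a position in which some component has deficit greater than $2t$.
\end{lemma}

\begin{lemma}\label{l.cut}
Let $r,d$ be positive integers. In any position, a connected set $X$ with $\df(X)\geq 4rd$ contains $r$ disjoint connected sets, each of deficit at least $d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.4}]
Using the lemmas with $t=32\ell^2$, $r=2\ell$ and $d=8\ell$, our player obtains $2\ell$ disjoint connected sets, each of deficit at least $8\ell$. As long as two of them have positive deficit and no edge between them, he joins two such sets. This takes at most $\binom{2\ell}{2}<2\ell^2$ of his moves. In that time the two players add fewer than $4\ell^2$ edges and use fewer than $8\ell^2$ units of deficit, so fewer than $\ell$ of the sets fall to deficit 0. The other sets are now pairwise joined, and contracting them gives a $K_\ell$ minor.
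\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.large}]
Let the \emph{surplus} of a component $C$ be $\max(\df(C)-4,0)$, and let $S$ be the total surplus, initially 0. A move inside a component lowers $S$ by at most 2. A move joining two components raises $S$ by 2 if both have deficit at least 4. Otherwise one of them has deficit 2, because $\df(C)=4|C|-2e(C)$ is even, and then $S$ is unchanged.

During the first $6t$ moves of the game, our player uses each of his $3t$ turns to join two isolated vertices; these exist as $n\geq 12t$. Suppose that $j$ of his opponent's $3t$ moves join different components. At the end of this stage,
\[
S\geq 6t-2(3t-j)=2j.
\]
No move can be made inside a component which is a single edge, so at least $3t-2j$ of our player's edges are still components, each of surplus 2. Thus also $S\geq 6t-4j$. Adding twice the first bound to the second gives $S\geq 2t$.

From now on, as long as two components have positive surplus, he joins two such components. Each of his moves raises $S$ by 2 and each of his opponent's lowers it by at most 2, so $S\geq 2t-2>0$ throughout. The game is finite, so eventually just one component has positive surplus. Its deficit is $S+4>2t$.
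\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cut}]
We use induction on $r$, the case $r=1$ being trivial. Root a spanning tree of $X$, and let $T_v$ consist of $v$ and its descendants. Choose $v$ as far from the root as possible with $\df(T_v)\geq d$. If $v$ has $a\leq 4$ children, then
\[
\df(T_v)\leq (4-a)+ad\leq 4d.
\]
Take $T_v$ as one of the sets. The remainder $X\setminus T_v$ is connected and has deficit at least $4(r-1)d$, so it contains the other $r-1$.
\end{proof}

\section{Discussion}
The proof of Lemma~\ref{l.planar} uses only that $K_{3,3}$ is connected, cubic and triangle-free. The same strategy therefore avoids subdivisions of all triangle-free cubic graphs at once, including planar ones such as the cube.

Kuratowski's theorem is only a convenience there. Shrinking the parts of a component of weight at most 4 leaves a multigraph on at most four vertices, which is planar. The same is true if we shrink the two or three constituents of a cluster, together with its complement. These drawings can be substituted into one another recursively, because at most three edges leave a cluster and the two cyclic orders of three edges are mirror images.

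Frieze and Pegden also consider $g_4(n)$, the least bound on the genus of every component that the first player can guarantee in the 4-regular graph game on $n$ vertices. The genus of a graph is at most its number of edges, and by Euler's formula a $K_\ell$ minor with $\ell\geq3$ forces genus at least $(\ell-3)(\ell-4)/12$. So Theorem~\ref{t.4} gives $g_4(n)=\Theta(n)$, which suggests:
\begin{q}
Does $g_4(n)/n$ converge, and if so, to what limit?
\end{q}

\end{document}
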